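\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,stmaryrd,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\Pow}{\mathcal{P}_{\mathsf f}}
\newcommand{\Bag}{\mathcal{B}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fmod}[1]{\ulcorner #1\urcorner}
\newcommand{\init}{\mathsf{init}}
\newcommand{\update}{\mathsf{update}}
\newcommand{\lab}{\mathsf{lab}}

\title[Generic Modal Witnesses: A Short Proof]{Generic Modal Witnesses in Quasilinear Time:\\ A Short Proof}
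\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wißmann, Milius and Schröder have shown, for a large class of system types modelled as coalgebras, that modal formulae defining all behavioural equivalence classes of a system with $n$ states and $m$ transitions can be computed in time $\CO((m+n)\log n)$, up to a factor that depends on the operations of the system type. We give a short proof of their theorem that is self-contained, including the underlying partition refinement. The algorithm keeps a single partition, cuts one block in two at a time, and processes its own cuts in the order in which it made them. There are fewer than $n$ cuts, and each adds three nodes to the formula dag. This also improves the bound on the dag size from $\CO(m\log n+n)$ to $\CO(n)$.
\end{abstract}

\maketitle

\section{Introduction}

By the Hennessy-Milner theorem, non-bisimilar states of a finite transition system can be told apart by a modal formula. For instance, in the system
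\begin{equation}\label{eq:example}
  x\to y,\qquad x\to z,\qquad y\to z,
\end{equation}
the formula $\Diamond\Diamond\top$ is true at $x$ and false at $y$. It is even a \emph{certificate} of the bisimilarity class of $x$: it holds in that class and nowhere else. Cleaveland~\cite{Cle91} computes distinguishing formulae in time $\CO(mn)$ on systems with $n$ states and $m$ transitions.

Wißmann, Milius and Schröder~\cite{WMS22} reduce this to quasilinear time. They work with coalgebras for a set functor $F$, and so also cover automata, Markov chains and weighted systems. Their main result has three parts \cite[Theorems 3.16, 3.21, 3.30]{WMS22}; we recall the terminology below.
\begin{enumerate}
\item If $F$ is zippable, then partition refinement yields certificates of all behavioural equivalence classes of a finite $F$-coalgebra $(C,c)$, in the logic of $F3$-modalities.
\item The certificates form a dag with outdegree at most $2$, at most $2m(\log_2 n+1)+2n$ nodes, and height at most $n+1$.
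\item If $F$ has a refinement interface with factor $p(c)$, then they are computed in time $\CO((m+n)\cdot\log n\cdot p(c))$.
\end{enumerate}
Their proof attaches formulae to a coalgebraic Paige-Tarjan algorithm, whose correctness and run time it takes from earlier work~\cite{WDMS20,WDMS21}.

In the present work we prove all three parts directly from the definitions, for the same functors and the same logic (Theorems~\ref{thm:correct}, \ref{thm:size} and~\ref{thm:time}, and Remark~\ref{rem:sparse} for the exact constants). To this end we rearrange the algorithm. Three changes make the proof short.

First, the original algorithm maintains a fine and a coarse partition, each with its own family of formulae, and must keep track of the pairs of blocks on which they differ. We maintain one partition, refine it by binary cuts, and write the cuts into a list, the \emph{log}. Round $i$ processes the $i$-th cut. Correctness then rests on one invariant: after round~$i$, the partition is stable with respect to the first $i$ cuts.

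Second, the original size bound is obtained from five lemmas that charge new blocks to transitions, after modifying $F$ so that it preserves finite intersections. We only use that an $n$-element set can be cut at most $n-1$ times. This gives $3n-2$ nodes, whatever the number of transitions.

Third, the original algorithm avoids a second logarithmic factor by removing a possible majority candidate before it sorts states. We use merge sort, combining equal keys as they meet. Its cost telescopes over the run of the algorithm.

\subsection*{Related Work}
The theorem, the $F3$-modalities and the idea of extending a certificate by one conjunct per refinement step are taken from~\cite{WMS22}. Zippability and refinement interfaces are due to Wißmann, Dorsch, Milius and Schröder~\cite{WDMS20}. So are the ideas behind Lemmas~\ref{lem:zip} and~\ref{lem:active} and the storage of weights in shared cells, which generalizes the counters of Paige and Tarjan~\cite{PT87}. Processing the smaller half is Hopcroft's idea~\cite{Hop71}. We store partitions in an array in the usual way~\cite{VL08}, and Valmari~\cite{Val12} processes the blocks of an automaton in their order of creation. The sorting bound in Lemma~\ref{lem:group} goes back to Munro and Spira~\cite{MS76}; it replaces the majority technique of Valmari and Franceschinis~\cite{VF10}. We prove everything that we use from these sources.

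Reading witnesses off a record of the splits is also an established method. Cleaveland~\cite{Cle91} does so for transition systems. Smetsers, Moerman and Jansen~\cite{SMJ16} obtain separating words for deterministic machines from a splitting tree of linear size, in quasilinear time. We are not aware of an earlier statement of the linear bound for modal certificates.

Jacobs and Wißmann~\cite{JW23} minimize coalgebras using a single partition and without zippability, but their run time typically has the maximal outdegree as an extra factor. Sanada et al.~\cite{SKK23} analyse such algorithms by an inequality on the tree of blocks. Among later results on distinguishing formulae, Martens and Groote~\cite{MG23} show that finding smallest ones is NP-hard, and Forster et al.~\cite{FSW26} compute witnesses for behavioural distances in polynomial time.

\section{Preliminaries}

We write $1=\{0\}$ and $3=\{0,1,2\}$, $!$ for the unique map into $1$, $g\cdot f$ for composition and $X+Y$ for disjoint union. Logarithms are to base $2$. For arbitrary $S,B\subseteq X$ define
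\[
  \chi_S^B\colon X\to 3,\qquad
  \chi_S^B(x)=\begin{cases}
    2&\text{if }x\in B\cap S,\\
    1&\text{if }x\in B\setminus S,\\
    0&\text{if }x\notin B.
  \end{cases}
\]
Note that $\chi_S^B=\chi_{S\cap B}^B$. The elements of a partition $P$ of $X$ are its \emph{blocks}; they are nonempty. The \emph{quotient map} $X\to P$ sends each element to its block.

\subsection{Coalgebra}
Fix a functor $F\colon\mathsf{Set}\to\mathsf{Set}$. A \emph{coalgebra}~\cite{Rut00} is a set $C$ of \emph{states} with a map $c\colon C\to FC$. A \emph{morphism} $h\colon(C,c)\to(D,d)$ is a map with $Fh\cdot c=d\cdot h$. Two states are \emph{behaviourally equivalent} if some morphism identifies them. For the finite powerset functor $\Pow$, these notions give finitely branching transition systems and bisimilarity.

Throughout, $(C,c)$ is a finite coalgebra with $n\ge 1$ states.

\begin{definition}
Given a map $f\colon C\to Y$, a partition of $C$ is \emph{$f$-stable} if $Ff\cdot c$ is constant on each of its blocks.
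\end{definition}
\noindent
Every refinement of an $f$-stable partition is $f$-stable. Since $F(g\cdot f)=Fg\cdot Ff$, an $f$-stable partition is also $(g\cdot f)$-stable for every $g\colon Y\to Z$. We use both facts without further mention.

\begin{definition}[\cite{WDMS20}]
The functor $F$ is \emph{zippable} if for all sets $X,Y$, every element of $F(X+Y)$ is determined by its images under the two maps
\[
  F(X+{!})\colon F(X+Y)\to F(X+1),\qquad F({!}+Y)\colon F(X+Y)\to F(1+Y).
\]
\end{definition}
\noindent
Examples are the powerset functor, the finite distribution functor, and all polynomial and monoid-valued functors~\cite{WDMS20}.

\subsection{Coalgebraic Logics}
The \emph{$F3$-modal formulae} of~\cite{WMS22} are given by
\[
  \phi,\psi::=\top\mid\neg\phi\mid\phi\wedge\psi\mid\fmod{t}(\phi,\psi)\qquad(t\in F3).
\]
The extension $\sem{\phi}\subseteq C$ is defined as usual for the propositional connectives, and by
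\[
  \sem{\fmod{t}(\phi,\psi)}=\{x\in C\mid F\chi_{\sem{\phi}}^{\sem{\psi}}(c(x))=t\}.
\]
A \emph{certificate} of $T\subseteq C$ is a formula with extension $T$. The following is an instance of the adequacy of coalgebraic modal logic~\cite{Pat03,Sch08}.

\begin{lemma}\label{lem:adequacy}
Behaviourally equivalent states lie in the same extensions $\sem{\phi}$.
\end{lemma}
\begin{proof}
Let $h\colon(C,c)\to(D,d)$ be a morphism. By induction, the extension of a formula in~$C$ is the preimage under $h$ of its extension in $D$. The propositional cases are clear. For the modal case, let $S,B\subseteq D$ be the extensions of the two arguments. Then
\[
  F\chi_{h^{-1}[S]}^{h^{-1}[B]}\cdot c=F\chi_S^B\cdot Fh\cdot c=F\chi_S^B\cdot d\cdot h.\qedhere
\]
\end{proof}

\section{Constructing Certificates}

\subsection{Partition Refinement with a Log}
Suppose that a block $B$ of a transition system has been cut into $S$ and $B\setminus S$. Then we must separate any two states that differ in which of the sets $S$, $B\setminus S$ and $C\setminus B$ they can reach in one step. For a general functor, this information is the \emph{key} $F\chi_S^B(c(x))\in F3$ of the state $x$. Separating states by their keys causes further cuts. We append these to the log and deal with them when their turn comes, even if their two halves have been cut again by then.

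Zippability is needed only to see that cuts can be treated one at a time.

\begin{lemma}\label{lem:zip}
Let $F$ be zippable. Let the partition $Q'$ of $C$ arise from $Q$ by cutting a block $B$ into $S$ and $B\setminus S$, and let $q',q$ be the respective quotient maps. Then every partition that is $q$-stable and $\chi_S^B$-stable is $q'$-stable.
\end{lemma}
\begin{proof}
Write $Q'=X+Y$ with $X=\{S,B\setminus S\}$ and $Y=Q\setminus\{B\}$. The map $(X+{!})\cdot q'$ merges all blocks outside $B$, so it factors through $\chi_S^B$. The map $({!}+Y)\cdot q'$ merges $S$ and $B\setminus S$, so it factors through $q$. Hence, if $x,y$ share a block of the given partition, then $Fq'(c(x))$ and $Fq'(c(y))$ have the same images under $F(X+{!})$ and $F({!}+Y)$. By zippability they are equal.
\end{proof}

\subsection{Algorithmic Construction of Certificates}
The algorithm maintains a partition $P$, a formula $\delta(T)$ for every past or present block $T$, and the log. Entry $j\ge1$ of the log is a triple $(B_j,S_j,\sigma_j)$: the block divided by the $j$-th cut, its smaller half, and a formula that selects this half within the block.

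\begin{algorithm}\label{algo}
Start with $P=\{C\}$, $\delta(C)=\top$ and the single log entry $(B_0,S_0,\sigma_0)=(C,C,\top)$. For $i=0,1,2,\ldots$, as long as the log has an entry $i$, perform the following \emph{round}~$i$. Put
\[
  k_i=F\chi_{S_i}^{B_i}\cdot c\colon C\to F3.
\]
While there is a block $T\in P$ on which $k_i$ is not constant, choose such a $T$ and a key $t\in k_i[T]$, and make a \emph{cut}:
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item Replace $T$ in $P$ by $T^+=\{x\in T\mid k_i(x)=t\}$ and $T^-=T\setminus T^+$.
\item With $\psi=\fmod{t}(\sigma_i,\delta(B_i))$, put $\delta(T^+)=\delta(T)\wedge\psi$ and $\delta(T^-)=\delta(T)\wedge\neg\psi$.
\item Append $(T,T^+,\psi)$ to the log if $|T^+|\le|T^-|$, and $(T,T^-,\neg\psi)$ otherwise.
\end{enumerate}
When the log is exhausted, return $P$ and $\delta$.
\end{algorithm}

\begin{example}
In the system~\eqref{eq:example}, round $0$ gives the key $\{2\}$ to $x$ and $y$, and the key $\emptyset$ to~$z$. We cut off $\{z\}$ using $\sigma_1=\fmod{\emptyset}(\top,\top)$ and log $(C,\{z\},\sigma_1)$. In round~$1$, the keys of $x$ and $y$ are $\{1,2\}$ and $\{2\}$. We cut off $\{x\}$ using $\sigma_2=\fmod{\{1,2\}}(\sigma_1,\top)$. Round~$2$ makes no cut. The certificate of $\{x\}$ is $\top\wedge\neg\sigma_1\wedge\sigma_2$.
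\end{example}

We write $P_j$ for the partition after the first $j$ \emph{cuts} (not rounds), and $q_j\colon C\to P_j$ for its quotient map. Thus $P_0=\{C\}$, and $P_j$ arises from $P_{j-1}$ by cutting $B_j$ into $S_j$ and $B_j\setminus S_j$.

\begin{theorem}\label{thm:correct}
Let $F$ be zippable. Algorithm~\ref{algo} terminates, the final blocks are the behavioural equivalence classes, and $\delta(T)$ is a certificate of $T$ for each of them. Moreover,
\begin{equation}\label{eq:stable}
  \text{after round $i$, the partition $P$ is $q_i$-stable.}
\end{equation}
\end{theorem}
\begin{proof}
Every cut adds one block and one log entry. So the algorithm ends, with $r\le n$ blocks, after $r-1$ cuts and the rounds $0,\ldots,r-1$.

\smallskip\noindent(1) All blocks $T$ and all log entries satisfy
\[
  \sem{\delta(T)}=T\qquad\text{and}\qquad B_j\cap\sem{\sigma_j}=S_j.
\]
This holds initially. If it holds before a cut in round $i$, then $\chi_{\sem{\sigma_i}}^{\sem{\delta(B_i)}}=\chi_{S_i}^{B_i}$, so $\sem{\psi}=\{x\in C\mid k_i(x)=t\}$. Thus $T\cap\sem{\psi}=T^+$ and $T\cap\sem{\neg\psi}=T^-$, which is the claim for the new blocks and the new entry.

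\smallskip\noindent(2) We prove~\eqref{eq:stable} by induction. Round $i$ ends when $P$ is $\chi_{S_i}^{B_i}$-stable. For $i=0$ this suffices, as the constant map $q_0$ factors through $\chi_C^C$. For $i\ge1$, the partition is also still $q_{i-1}$-stable, and Lemma~\ref{lem:zip} applies.

\smallskip\noindent(3) The final partition $P_{r-1}$ is therefore stable for its own quotient map $q=q_{r-1}$. So $d(q(x))=Fq(c(x))$ defines a coalgebra on $P_{r-1}$ for which $q$ is a morphism, and states in the same block are behaviourally equivalent. States in different blocks are not, by (1) and Lemma~\ref{lem:adequacy}.
\end{proof}

\subsection{Complexity Analysis}
From now on, $F$ is zippable. As in~\cite{WMS22}, all formulae share one dag. Its nodes are labelled by $\top$, $\wedge$ or a modality, and negation is a flag on edges. The \emph{height} of a node is the length of a longest path starting there.

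\begin{theorem}\label{thm:size}
If $(C,c)$ has $r\le n$ behavioural equivalence classes, then the dag built by Algorithm~\ref{algo} has $3r-2$ nodes, outdegree at most $2$, and height at most $r$.
\end{theorem}
\begin{proof}
Besides $\top$, there are three binary nodes for each of the $r-1$ cuts.

We show by induction that $\sigma_j$ has height at most $j$ and that $\delta(T)$ has height at most $j+1$ for $T\in P_j$. This is clear for $j=0$. The $j$-th cut is made in a round $i<j$. Both $\sigma_i$ and $\delta(B_i)$ have height at most $i$, the latter because $B_i\in P_{i-1}$ or $i=0$. So $\sigma_j$ has height at most $i+1\le j$. Since $B_j\in P_{j-1}$, the two new conjunctions have height at most $j+1$.
\end{proof}

\noindent
The size is optimal up to a constant factor, since $r$ pairwise inequivalent formulae need at least $r/2$ nodes.

To speak of run time, we need to fix how $F$ and $c$ are presented. We write $\Bag X$ for the set of finite multisets over $X$.

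\begin{definition}[\cite{WDMS20,WDMS21}]\label{def:interface}
An \emph{encoding} of $F$ is a set $A$ of labels with maps $\flat\colon FX\to\Bag(A\times X)$ for all sets $X$. For $u\in FX$ and $S\subseteq X$, let $\lab_S(u)\in\Bag A$ consist of the labels of the pairs $(a,y)$ in $\flat(u)$ with $y\in S$. A \emph{refinement interface} is a set $W$ of weights with functions
\[
  \init\colon F1\times\Bag A\to W,\qquad\update\colon\Bag A\times W\to W\times F3\times W
\]
for which there exist maps $w_B\colon FX\to W$, for $B\subseteq X$, such that
\begin{align}
  \init(F!(u),\lab_X(u))&=w_X(u),\notag\\
  \update(\lab_S(u),w_B(u))&=\big(w_S(u),\,F\chi_S^B(u),\,w_{B\setminus S}(u)\big)\label{eq:update}
\end{align}
for all $u\in FX$ and $S\subseteq B\subseteq X$.

The input lists, for each state $x$, the value $F!(c(x))$ and one $a$-labelled \emph{edge} from $x$ to~$y$ for each pair $(a,y)$ in $\flat(c(x))$. The interface has \emph{factor} $p(c)\ge1$ if, on values arising from $c$, a call of $\init$ or $\update$ with a multiset $\ell$ takes time $\CO((1+|\ell|)\cdot p(c))$, and elements of $F3$ can be compared in a fixed linear order in time $\CO(p(c))$.
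\end{definition}

\noindent
As in~\cite{WMS22}, run time is measured on a random access machine and in terms of the number $m$ of edges. Labels, weights and keys are passed by reference.

\begin{theorem}\label{thm:time}
If the zippable functor $F$ has a refinement interface with factor $p(c)$, then Algorithm~\ref{algo} can be run on a coalgebra with $n\ge2$ states and $m$ edges in time
\[
  \CO((m+n)\cdot\log n\cdot p(c)).
\]
\end{theorem}

\noindent
The proof needs two lemmas. The first says which states a round has to look at. Call a state $x$ \emph{active} in round $i$ if $i=0$ or $k_i(x)\ne F\chi_\emptyset^{B_i}(c(x))$.

\begin{lemma}\label{lem:active}
Let $i\ge1$. Every state active in round $i$ has an edge into $S_i$. For every block $T$ at the start of round $i$, there is $t\in F3$ such that the inactive states in $T$ are exactly those with key $t$.
\end{lemma}
\begin{proof}
If $x$ has no edge into $S_i$, then $\lab_{S_i}(c(x))=\lab_\emptyset(c(x))$, so $x$ is inactive by~\eqref{eq:update}. Since $B_i\in P_{i-1}$, the map $\chi_\emptyset^{B_i}$ factors through $q_{i-1}$. By~\eqref{eq:stable} for round $i-1$, the map $F\chi_\emptyset^{B_i}\cdot c$ is thus constant on $T$. Let $t$ be its value.
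\end{proof}

\noindent
The second lemma says that large groups of equal keys are cheap to find.

\begin{lemma}\label{lem:group}
A set $M$ of $N$ states with given keys can be divided into groups of equal key in time
$\CO\big(p(c)\cdot\sum_{x\in M}(1+\log(N/N_x))\big)$, where $N_x$ is the size of the group of $x$.
\end{lemma}
\begin{proof}
Apply merge sort to an array holding $M$, letting each recursive call return a sorted list of distinct keys, each with a linked list of its states. When equal keys meet in a merge, concatenate their lists. Apart from its recursive calls, a call then costs $\CO(p(c))$ per key that it returns.

At depth $d\le\lceil\log N\rceil$ there are at most $2^d$ calls. So a key shared by $s$ states is returned at most $\min(2^d,s)$ times at that depth. The depths with $2^d\le s$ contribute less than $2s$ in total, and there are at most $2+\log(N/s)$ other depths. The key is therefore returned at most $s\cdot(4+\log(N/s))$ times. Now sum over all keys.
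\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We carry out round $i$ in three steps.
\begin{enumerate}[label=\textbf{(I\arabic*)}]
\item\label{I1} Find the active states and their keys.
\item\label{I2} Distribute them by block, and group those of each block by key.
\item\label{I3} Cut the groups off their blocks one after another, skipping a group if it is all that is left of its block.
\end{enumerate}
By Lemma~\ref{lem:active}, each group consists of all states of its block with a given key, and the inactive states of a block share one key. So this is a valid execution of the round, and each group ends up as a block.

We first compute the list of incoming edges of every state, in time $\CO(m+n)$. Let $e_i$ be $|S_i|$ plus the number of edges into $S_i$. At most $e_i$ states are active in round $i$, by Lemma~\ref{lem:active} and since $S_0=C$. To distribute items by state or by block, we use an array of $n$ buckets with a list of the nonempty ones; filling and emptying it takes time linear in the number of items.

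\smallskip\noindent\emph{(1) Cuts.}
Keep the states in an array in which each block is an interval. A block $T$ has a record with its endpoints and $\delta(T)$, and each state knows its position and its block's record. To cut $T^+$ off $T$, swap each of its elements to the end of the interval of $T$ and shorten that interval by one. The freed positions get a new record for $T^+$, and $T^-$ keeps the old one. The new log entry $j$ stores the endpoints of $S_j$ and references to $\sigma_j$ and $\delta(B_j)$. All this takes time $\CO(|T^+|)$, so~\ref{I3} takes time $\CO(e_i)$. Every later swap takes place within a block that is contained in $S_j$ or disjoint from it. Hence the stored interval still lists $S_j$ when round $j$ begins.

\smallskip\noindent\emph{(2) Keys.}
We maintain that after round $i$, for each state $x$ and each $D\in P_i$, the edges from $x$ into $D$ (if any) point to a common cell of their own, which holds $w_D(c(x))$. In round~$0$, one call of $\init$ per state provides the cells, and one call of $\update$ per state, with $S=B=C$, provides the keys.

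In round $i\ge1$, distribute the edges into $S_i$ by source. For each source $x$ that occurs, these edges provide $\ell=\lab_{S_i}(c(x))$ and point to a cell holding $v=w_{B_i}(c(x))$. By~\eqref{eq:update}, the calls $\update(\emptyset,v)$ and $\update(\ell,v)$ yield $F\chi_\emptyset^{B_i}(c(x))$ and $k_i(x)$, and so tell whether $x$ is active. By Lemma~\ref{lem:active}, no active state is missed. The second call also yields the two new weights. Write the one for $B_i\setminus S_i$ into the old cell, and redirect the edges from $x$ into $S_i$ to a new cell holding the other. Thus~\ref{I1} takes time $\CO(e_i\cdot p(c))$ for all $i\ge0$.

\smallskip\noindent\emph{(3) Groups.}
Let $b_i(x)$ be the size of the block of $x$ at the start of round $i$, and $b_{i+1}(x)$ its size at the end. When Lemma~\ref{lem:group} is applied to the active states of a block, each of them has $N\le b_i(x)$ and $N_x=b_{i+1}(x)$. Since $b_i(x)\ge b_{i+1}(x)$ for all states, the whole round takes time
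\[
  \CO\Big(p(c)\cdot\Big(e_i+\sum_{x\in C}\log\frac{b_i(x)}{b_{i+1}(x)}\Big)\Big).
\]

\smallskip\noindent\emph{(4) Summation.}
Over all rounds, the logarithms telescope to at most $\log n$ per state. Next, let $y\in S_i\cap S_j$ with $i<j$. The block $B_j\in P_{j-1}$ meets $S_i\in P_i$, and $P_{j-1}$ refines $P_i$. So $B_j\subseteq S_i$, and $|S_j|\le|B_j|/2\le|S_i|/2$. Each state therefore lies in $S_i$ for at most $1+\log n$ indices $i$, whence $\sum_i e_i\le(m+n)(1+\log n)$.
\end{proof}

\begin{example}
For $\Pow$, take a single label, so that multisets of labels are numbers, and put $w_B(u)=(|u\setminus B|,|u\cap B|)$. An interface with $p(c)=1$ is given by $\init(o,s)=(0,s)$ and
\[
  \update(s,(a,b))=\big((a+b-s,s),\,t,\,(a+s,b-s)\big),
\]
where $t$ contains $0$, $1$, $2$ iff $a$, $b-s$, $s$, respectively, is positive. The formula $\fmod{t}(\phi,\psi)$ is equivalent to the conjunction of $\Diamond\neg\psi$, $\Diamond(\psi\wedge\neg\phi)$ and $\Diamond(\psi\wedge\phi)$, where these are negated iff $0$, $1$, $2$, respectively, is not in $t$. This translation adds a constant number of nodes per modality. So all bisimilarity classes of a transition system have Hennessy-Milner certificates of total dag size $\CO(n)$, computable in time $\CO((m+n)\log n)$.
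\end{example}

\begin{remark}\label{rem:sparse}
On very sparse systems, $3n-2$ can exceed the node count $2m'(\log n+1)+2n$ stated in~\cite{WMS22}, by a factor below $3/2$. Here $m'$ is the number of \emph{transitions}, i.e.\ of pairs $(x,y)$ such that $c(x)$ is not in the image of $F(C\setminus\{y\})\to FC$. To meet that count as well, put $\delta(T^+)=\psi$ in round $0$. This is correct because the blocks in that round are unions of fibres of $k_0$, so that $\sem{\psi}=T^+$. If round $0$ ends with $r_0$ blocks, the dag now has $2r-1+(r-r_0)$ nodes.

If $x$ has no outgoing transition, then $Ff(c(x))$ does not change when a map $f\colon C\to3$ is altered at one point. So it does not depend on $f$ at all, and $k_i(x)=k_0(x)$ for all $i$. Such states are thus not separated from each other after round $0$, and at most $r_0$ final blocks contain one. There are at most $m'$ other final blocks. Hence $r-r_0\le m'$, and the dag has fewer than $2n+m'$ nodes.
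\end{remark}

\section{Conclusions and Further Work}

We have reproved the main theorem of~\cite{WMS22} with an algorithm that processes its own cuts in order. Correctness follows from one stability invariant, the dag size from counting cuts, and the run time from Hopcroft's halving argument and a telescoping sum. The dag size is linear in the number of behavioural equivalence classes. The count behind this applies to the original algorithm too: any two blocks that occur in a sequence of successively finer partitions are nested or disjoint, so there are at most $2n-1$ of them.

We have not revisited the additional results of~\cite{WMS22} on cancellative functors, domain-specific modalities and tree size. For cancellative functors, that paper obtains certificates without negation, whereas each of our cuts describes one half by a negated formula. It would be interesting to see whether the log leads to an equally short treatment of that case.

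\end{document}
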